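# A Bost–Connes phase transition for the absolute Galois group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorem of Connes, Marcolli and Ramachandran, and its later extension to all number fields, realizes $\mathrm{Gal}(K^{ab}/K)$ as the broken symmetry of a quantum statistical system with partition function $\zeta_K$. We prove the same theorem with $K^{ab}$ replaced by an arbitrary Galois extension of $K$, in particular by $\overline K$. Artin $L$-functions appear as determinants of equilibrium expectation values. We also prove that two features of the abelian theory cannot survive the passage to $\overline K$.

## 1. Introduction

### Previous results

Bost and Connes [BC], for $K=\mathbb Q$, and Connes, Marcolli and Ramachandran [CMR, Theorem 5.1], for $K$ imaginary quadratic, constructed a $C^*$-dynamical system with the following properties.

- Its partition function is $\zeta_K$.
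- For $0<\beta\le1$ it has a unique KMS$_\beta$ state.
- For $1<\beta\le\infty$, the group $\mathrm{Gal}(K^{ab}/K)$ acts freely and transitively on the extremal KMS$_\beta$ states.
- On an arithmetic subalgebra, the values of the extremal KMS$_\infty$ states generate $K^{ab}$, and these states intertwine the symmetries with the Galois action.

This is now known for every number field. Ha and Paugam [HP] defined the system, and Laca, Larsen and Neshveyev [LLN] classified its KMS states. Neshveyev [N] showed that the high temperature states have type III$_1$. Yalkinoglu [Y1] constructed the arithmetic subalgebra, using work of Borger and de Smit [BdS]. Modular, integral and $p$-adic refinements appear in [U, Y2]. All these results concern abelian extensions.

Manin and Marcolli [MM, §1.2] pose the problem of passing to the absolute Galois group. They construct systems from dessins d'enfant, and note that these probably do not separate Galois orbits. The systems of Marcolli and Tabuada [MT] have the intertwining property for a subgroup of the Galois group. The $\mathrm{GL}_2$-system [CM] has non-abelian symmetries, but its Galois theorem concerns a transcendental field. To my knowledge, the four properties above have not been obtained for any non-abelian extension of a number field.

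### The construction

Let $K\subset\mathbb C$ be a number field, let $M\subset\mathbb C$ be a Galois extension of $K$ (finite or infinite), and put $G=\mathrm{Gal}(M/K)$. Let $I$ be the monoid of nonzero ideals of $\mathcal O_K$, with norm $N$.

Choose any enumeration $\mathfrak p_1,\mathfrak p_2,\dots$ of the primes of $K$, and any prime $w_n$ of $M$ above each $\mathfrak p_n$. Let $T_n\subset G$ be the inertia group of $w_n$, and let $F_n$ be an arithmetic Frobenius element. Define $K$-linear operators on $M$ by
$$\Phi_n x=\int_{T_n}F_nt(x)\,dt,\qquad \Phi_{\mathfrak a}=\cdots\Phi_3^{a_3}\Phi_2^{a_2}\Phi_1^{a_1}\quad\text{for }\mathfrak a=\prod\mathfrak p_n^{a_n}.$$
Haar measures have mass one throughout.

Let $\mathcal H=\ell^2(I)$, with basis $(\varepsilon_{\mathfrak a})$, and put $H\varepsilon_{\mathfrak a}=\log(N\mathfrak a)\varepsilon_{\mathfrak a}$. In the $C^*$-algebra $C(G,B(\mathcal H))$ of norm-continuous functions, define
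$$\mu_{\mathfrak b}(g)\,\varepsilon_{\mathfrak a}=\varepsilon_{\mathfrak{ab}}\quad(\mathfrak b\in I),\qquad e(x)(g)\,\varepsilon_{\mathfrak a}=g(\Phi_{\mathfrak a}x)\,\varepsilon_{\mathfrak a}\quad(x\in M).$$
Let $A^{ar}$ be the $K$-algebra generated by all $\mu_{\mathfrak b}$, $\mu_{\mathfrak b}^*$ and $e(x)$. Let $A=A(M)$ be the $C^*$-algebra they generate. Put
$$\sigma_t(a)(g)=e^{itH}a(g)e^{-itH},\qquad \alpha_\gamma(a)(g)=a(\gamma^{-1}g),$$
$$\varphi_{\beta,g}(a)=\frac{\mathrm{Tr}(a(g)e^{-\beta H})}{\zeta_K(\beta)}\quad(1<\beta<\infty),\qquad \varphi_{\infty,g}(a)=\langle a(g)\varepsilon_1,\varepsilon_1\rangle .$$
As in [CMR], KMS$_\infty$ states are weak$^*$ limits of KMS$_\beta$ states as $\beta\to\infty$. If $M'\subset M$ is Galois over $K$, restricting the $w_n$ gives an inclusion $A(M')\subset A(M)$.

For a continuous representation $\rho:G\to U(d)$, put $\rho(\Phi_n)=\int_{T_n}\rho(F_nt)\,dt$, and define $\rho(\Phi_{\mathfrak a})$ by the same ordered product. Let $U_\rho$ be the $d\times d$ matrix of diagonal operators given by $(g,\mathfrak a)\mapsto\rho(g)\rho(\Phi_{\mathfrak a})$.

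### New results

**Theorem A.** *For every $K$, every $M$ and all the above choices, the following hold.*

1. *$\sigma$ and $\alpha$ are commuting continuous actions on $A$. Each representation $\pi_g:a\mapsto a(g)$ is faithful and irreducible, with Hamiltonian $H$ and partition function $\zeta_K$.*
2. *For $0<\beta\le1$ there is a unique KMS$_\beta$ state.*
3. *For $1<\beta\le\infty$, the map $m\mapsto\int\varphi_{\beta,g}\,dm(g)$ is an affine homeomorphism from the probability measures on $G$ onto the KMS$_\beta$ states. The group $G$ acts freely and transitively on the extremal ones.*
4. *The map $A^{ar}\otimes_K\mathbb C\to A$ is injective with dense image. For all $g,\gamma\in G$ we have $\varphi_{\infty,g}(A^{ar})=M$ and*
$$\gamma\big(\varphi_{\infty,g}(a)\big)=\varphi_{\infty,g}\big(\alpha_\gamma^{-1}a\big)\qquad(a\in A^{ar}).$$
5. *$U_\rho\in M_d(A)$, and for $1<\beta<\infty$,*
$$\det\varphi_{\beta,g}(U_\rho)=\det\rho(g)\,\frac{L(\beta,\rho)}{\zeta_K(\beta)^d}.$$
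*Here the state is applied entrywise, and $L$ is the Artin $L$-function, including its ramified Euler factors.*
6. *All KMS$_\beta$ states with $0<\beta<\infty$ are faithful. For $\beta\le1$, the GNS von Neumann algebra $R$ is the injective factor of type III$_1$, and $(R^G)'\cap R=\mathbb C$. The map $M'\mapsto R^{\mathrm{Gal}(M/M')}$ is a bijection from the fields between $K$ and $M$ onto the von Neumann algebras between $R^G$ and $R$. If $M'/K$ is Galois, its image is the weak closure of $A(M')$.*
7. *For $M=K^{ab}$, the system is the Bost–Connes system of $K$, and $A^{ar}$ is the arithmetic subalgebra of [Y1].*

Thus $M=K^{ab}$ gives the KMS and intertwining theorems quoted above, with the arithmetic subalgebra in Yalkinoglu's form. Taking $M=\overline K$ gives a larger system with the same partition function. Its broken symmetry is the whole absolute Galois group, and its zero temperature values are all the algebraic numbers.

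The construction depends on choices, and (6) identifies the abelian system as a fixed point algebra only after weak closure. Both limitations are necessary.

**Theorem B.**

1. *Let $B\subset C(G,B(\mathcal H))$ be a $C^*$-subalgebra that is invariant under left and right translations and has a faithful factor state. Then every element of $B$ factors through $G^{ab}$.*
2. *Let $\alpha$ be a continuous action of $G=\mathrm{Gal}(\overline K/K)$ on any unital $C^*$-algebra $B$. Suppose there is a state $\varphi$ such that, for every $x\in\overline K$, some $a\in B$ satisfies $\varphi(\alpha_\gamma^{-1}a)=\gamma(x)$ for all $\gamma$. Then $B^{\mathrm{Gal}(\overline K/K^{ab})}$ is not equivariantly isomorphic to $A(K^{ab})$.*

To interpret B(1), identify $G$ with $\mathrm{Hom}_K(M,\mathbb C)$. Automorphisms of $M$ act on it by right translations, so a subalgebra attached to $M/K$ without choices would be right invariant.

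As in [LLN, Y1], the extension is an input to the construction. We make no claim about Hilbert's twelfth problem or a non-abelian reciprocity law.

The abelian uniqueness proofs expand in Hecke characters. We replace this by a time-dependent random walk on finite Galois groups, in the spirit of Connes and Woods [CW]. The decomposition along finite sets of primes follows [LLN].

## 2. The algebra

We regard diagonal elements of $C(G,B(\mathcal H))$ as functions on $G\times I$. Then
$$(\mu_{\mathfrak b}^*f\mu_{\mathfrak b})(g,\mathfrak a)=f(g,\mathfrak{ab}),\qquad (\mu_{\mathfrak b}f\mu_{\mathfrak b}^*)(g,\mathfrak a)=\begin{cases}f(g,\mathfrak a/\mathfrak b)&\text{if }\mathfrak b\mid\mathfrak a,\\0&\text{otherwise.}\end{cases}\tag{2.1}$$
Let $\mathcal D^{ar}$ be the smallest unital $K$-algebra that contains the $e(x)$ and is stable under both operations. Let $\mathcal D$ be its complex span.

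The letter $L$ denotes a finite Galois subextension of $M/K$, with group $G_L$. Call $(L,n)$ *admissible* if every $\mathfrak p_k$ with $k>n$ is unramified in $L$. Let $I_n\subset I$ be generated by $\mathfrak p_1,\dots,\mathfrak p_n$, and let $\mathfrak a_{\le n}$ be the $I_n$-part of $\mathfrak a$. For admissible $(L,n)$, put
$$t_n(g,\mathfrak a)=\big(g\cdots F_{n+2}^{a_{n+2}}F_{n+1}^{a_{n+1}}\big)\big|_L .$$
Let $\mathcal C_{L,n}$ be the algebra of functions
$$f(g,\mathfrak a)=u\big(t_n(g,\mathfrak a),\mathfrak a_{\le n}\big),\tag{2.2}$$
where $u:G_L\times I_n\to\mathbb C$ has finite image. These algebras increase with $L$. They also increase with $n$, since
$$t_n=t_{n+1}F_{n+1}^{a_{n+1}}.\tag{2.3}$$

**Lemma 2.1.** *Every element of $\mathcal D$ lies in some $\mathcal C_{L,n}$. The algebra $\mathcal D$ is self-adjoint and $\alpha$-invariant. Every $f\in\mathcal D^{ar}$ is $M$-valued and satisfies $f(\gamma g,\mathfrak a)=\gamma(f(g,\mathfrak a))$.*

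*Proof.* For $x\in L$ we have $e(x)(g,\mathfrak a)=t_n(g,\mathfrak a)(\Phi_{\mathfrak a_{\le n}}x)$. Since $F_k$ normalizes $T_k$, for $a\ge1$ the operator $\Phi_k^a$ is $F_k^a$ times the average over $T_k$. So $\Phi_k|_L$ has only finitely many distinct powers, and $e(x)\in\mathcal C_{L,n}$. The operations (2.1) preserve $\mathcal C_{L,n}$ when $\mathfrak b\in I_n$. This proves the first assertion.

The last assertion holds for $e(x)$, and it is preserved by the $K$-algebra operations and by (2.1).

If $f$ has finite image, any function of $f$ is a complex polynomial in $f$. This applies to $\bar f$ and, for $f\in\mathcal D^{ar}$, to $\alpha_\gamma f=\gamma^{-1}\circ f$. ∎

We have $f\mu_{\mathfrak a}=\mu_{\mathfrak a}(\mu_{\mathfrak a}^*f\mu_{\mathfrak a})$ and the adjoint relation. Also $\mu_{\mathfrak c}^*\mu_{\mathfrak a}=\mu_{\mathfrak a/\mathfrak d}\mu_{\mathfrak c/\mathfrak d}^*$, where $\mathfrak d=\gcd(\mathfrak a,\mathfrak c)$. Hence $A^{ar}$ is spanned by the *monomials* $\mu_{\mathfrak a}f\mu_{\mathfrak c}^*$ with $f\in\mathcal D^{ar}$.

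Their complex span $\mathcal A$ is a dense $*$-subalgebra of $A$. It is $\alpha$-invariant, and $\sigma_t$ multiplies a monomial by $(N\mathfrak a/N\mathfrak c)^{it}$. So $\sigma$ and $\alpha$ are commuting continuous actions on $A$.

Taking the diagonal part kills the monomials with $\mathfrak a\ne\mathfrak c$. It therefore defines a conditional expectation $\Delta:A\to\overline{\mathcal D}$. This is faithful, because a positive operator with zero diagonal is zero.

For $\mathfrak b\in I_n$ and $s\in G_L$, define projections
$$q_n=\prod_{k\le n}(1-\mu_{\mathfrak p_k}\mu_{\mathfrak p_k}^*),\qquad p_{n,\mathfrak b}=\mu_{\mathfrak b}q_n\mu_{\mathfrak b}^*,\qquad E_n^L(s)=q_n\mathbf 1_{\{t_n=s\}}.$$
Thus $p_{n,\mathfrak b}$ is the indicator function of $\{\mathfrak a_{\le n}=\mathfrak b\}$. By the linear independence of automorphisms,
$$L\otimes_K\mathbb C\longrightarrow\mathbb C^{G_L},\qquad x\otimes1\mapsto(s(x))_s,\tag{2.4}$$
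is an isomorphism. Since $q_ne(x)=\sum_ss(x)E_n^L(s)$ for $x\in L$, it follows that $E_n^L(s)\in\mathcal D$. For $f$ as in (2.2),
$$p_{n,\mathfrak b}\,f=\sum_{s\in G_L}u(s,\mathfrak b)\,\mu_{\mathfrak b}E_n^L(s)\mu_{\mathfrak b}^*.\tag{2.5}$$

## 3. KMS states

Fix $0<\beta<\infty$. Put
$$\lambda_k=(N\mathfrak p_k)^{-\beta},\qquad Z_n=\sum_{\mathfrak b\in I_n}(N\mathfrak b)^{-\beta}=\prod_{k\le n}(1-\lambda_k)^{-1}.$$
For $\mathfrak p_k$ unramified in $L$, define a probability measure on $G_L$ by
$$\nu_k=(1-\lambda_k)\sum_{a\ge0}\lambda_k^a\,\delta_{F_k^a}.$$

**Lemma 3.1.** *Let $\varphi$ be a KMS$_\beta$ state. Then $\varphi=\varphi\circ\Delta$. For admissible $(L,n)$, the formula $m_n^L(s)=Z_n\varphi(E_n^L(s))$ defines a probability measure on $G_L$. For $f\in\mathcal D$ as in (2.2),*
$$\varphi(f)=Z_n^{-1}\sum_{\mathfrak b\in I_n}(N\mathfrak b)^{-\beta}\sum_{s}u(s,\mathfrak b)\,m_n^L(s).\tag{3.1}$$
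*In particular, these measures determine $\varphi$. They satisfy*
$$m_n^L=m_{n+1}^L*\nu_{n+1}.\tag{3.2}$$

*Proof.* The KMS condition gives $\varphi(\mu_{\mathfrak b}a\mu_{\mathfrak b}^*)=(N\mathfrak b)^{-\beta}\varphi(a)$. Expanding the product defining $q_n$ gives $\varphi(q_n)=Z_n^{-1}$. So $m_n^L$ has mass one, and $\sum_{\mathfrak b}\varphi(p_{n,\mathfrak b})=1$.

The $p_{n,\mathfrak b}$ are orthogonal and $\sigma$-invariant. The Cauchy–Schwarz inequality and the KMS condition therefore give
$$\varphi(a)=\sum_{\mathfrak b\in I_n}\varphi(a\,p_{n,\mathfrak b})=\sum_{\mathfrak b\in I_n}\varphi(p_{n,\mathfrak b}\,a\,p_{n,\mathfrak b}).$$
For a monomial with $\mathfrak a\ne\mathfrak c$ in $I_n$, every term on the right vanishes. For $a=f$, formula (2.5) gives (3.1).

Finally, apply (3.1) at level $n+1$ to $E_n^L(s)$. By (2.3), the corresponding $u(s',\mathfrak b)$ is $1$ if $\mathfrak b=\mathfrak p_{n+1}^a$ and $s'F_{n+1}^a=s$, and is $0$ otherwise. This gives (3.2). ∎

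The next lemma is the reason the primes $w_n$ may be chosen arbitrarily.

**Lemma 3.2.** *If $U$ is a proper subgroup of $G_L$, then $\sum_{k:\,F_k|_L\notin U}(N\mathfrak p_k)^{-1}=\infty$.*

*Proof.* A finite group is not the union of the conjugates of a proper subgroup (Jordan). So some conjugacy class is disjoint from $U$. By Chebotarev's theorem, the primes with this Frobenius class have positive Dirichlet density. ∎

### High temperature

**Proposition 3.3.** *Let $\beta\le1$. Any sequence $(m_k)_{k\ge n}$ of probability measures on $G_L$ satisfying (3.2) consists of uniform measures.*

*Proof.* We use decreasing rearrangements, a device familiar from averaging dynamics (compare [HT]). Let $r=|G_L|$ and $S_j(m)=\max_{|W|=j}m(W)$. For $W\subset G_L$,
$$m_{k-1}(W)=(1-\lambda_k)\sum_{a\ge0}\lambda_k^a\,m_k(WF_k^{-a}).\tag{3.3}$$
Hence $S_j(m_k)$ is nondecreasing in $k$. So the decreasing rearrangement of $m_k$ converges to some $c_1\ge\dots\ge c_r$ with sum $1$. If $c_1=1/r$, then $S_1(m_k)\le1/r$ for all $k$, and we are done.

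Otherwise $c_j-c_{j+1}=2\delta>0$ for some $1\le j<r$. For large $k$ there is then a set $W_k$ of size $j$ such that
$$m_k(s)\ge m_k(s')+\delta\qquad(s\in W_k,\ s'\notin W_k).$$
By (3.3), $|m_k(s)-m_{k-1}(s)|\le\lambda_k$, and $\lambda_k\to0$. So $W_k$ equals a fixed set $W$ for all large $k$. Its stabilizer $U=\{s:Ws=W\}$ is a proper subgroup.

For large $k$, every set of size $j$ other than $W$ has $m_k$-measure at most $m_k(W)-\delta$. Applying this to the term $a=1$ of (3.3), and bounding the other terms using $m_k(W)$, we get
$$m_k(W)-m_{k-1}(W)\ \ge\ \delta\,(1-\lambda_k)\lambda_k\,\mathbf 1_{\{F_k|_L\notin U\}}.$$
The left side telescopes, so its partial sums are at most $1$. The sum of the right side diverges by Lemma 3.2, since $\lambda_k\ge(N\mathfrak p_k)^{-1}$. This is a contradiction. ∎

Together with Lemma 3.1, this proves uniqueness in A(2). For existence, consider the states
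$$\psi_n(a)=Z_n^{-1}\sum_{\mathfrak b\in I_n}(N\mathfrak b)^{-\beta}\int_G\langle a(g)\varepsilon_{\mathfrak b},\varepsilon_{\mathfrak b}\rangle\,dg .$$
They factor through $\Delta$. For $f\in\mathcal C_{L,n}$, the integral $\int f(g,\mathfrak a)\,dg$ depends only on $\mathfrak a_{\le n}$, so $\psi_k(f)$ is independent of $k\ge n$. Thus $\psi_n$ converges weak$^*$ to a state $\psi$.

Given $a,b\in\mathcal A$, for large $n$ the subspace $\ell^2(I_n)$ reduces all $a(g)$ and $b(g)$. On this subspace $\psi_n$ is an average of Gibbs states, so $\psi_n(ab)=\psi_n(b\,\sigma_{i\beta}(a))$. Hence $\psi$ is KMS$_\beta$. This proves A(2).

### Low temperature

Let $1<\beta<\infty$, so that $\sum\lambda_k<\infty$, and let $\varphi$ be a KMS$_\beta$ state. Since $\|m_k^L-m_{k-1}^L\|_1\le2\lambda_k$, the limit $m^L=\lim_km_k^L$ exists.

For $L\subset L'$, the projection $E_k^L(s)$ is the sum of the $E_k^{L'}(s')$ over the lifts $s'$ of $s$. So the $m^L$ define a probability measure $m_\varphi$ on $G$. Convolution with a probability measure is an $\ell^1$-contraction, so (3.2) gives
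$$m_n^L=\lim_k\,m^L*\nu_k*\dots*\nu_{n+1}.$$
Thus $m_\varphi$ determines $\varphi$.

The Gibbs state $\varphi_{\beta,g}$ is KMS$_\beta$. For this state, keeping only the term $\mathfrak a=1$ gives
$$m_k^L(g|_L)\ge Z_k/\zeta_K(\beta)\longrightarrow1.$$
So its measure is $\delta_g$. By dominated convergence, the measure of $\int\varphi_{\beta,g}\,dm(g)$ is $m$.

The map in A(3) is therefore a continuous affine bijection of compact spaces. The extremal states are the $\varphi_{\beta,g}$, and $\varphi_{\beta,g}\circ\alpha_\gamma^{-1}=\varphi_{\beta,\gamma g}$. This proves A(3) for $\beta<\infty$.

As $\beta\to\infty$,
$$\|\varphi_{\beta,g}-\varphi_{\infty,g}\|\le2\big(1-\zeta_K(\beta)^{-1}\big)\longrightarrow0$$
uniformly in $g$. By compactness, the KMS$_\infty$ states are exactly the states $\int\varphi_{\infty,g}\,dm(g)$. Such a state takes the value $\int g(x)\,dm(g)$ on $e(x)$, and by (2.4) these values determine $m$. This completes A(3).

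### Faithfulness

Let $\varphi$ be KMS$_\beta$, with $0<\beta<\infty$. The support of $\nu_k*\dots*\nu_{n+1}$ is the product set $\langle F_k\rangle\cdots\langle F_{n+1}\rangle\subset G_L$. These sets increase with $k$, so they stabilize. The limit set is left invariant under $F_k$ for all large $k$. By Lemma 3.2 these elements generate $G_L$, so the limit set is $G_L$.

By (3.2), every $m_n^L$ has full support. By (3.1), $\varphi(p)>0$ for every nonzero projection $p\in\mathcal D$.

Let $d\in\overline{\mathcal D}$ be positive of norm one. Choose a real $f\in\mathcal D$ with $\|d-f\|<1/4$. Then $p=\mathbf 1_{\{f>1/2\}}$ is a nonzero projection in $\mathcal D$, and $d\ge p/4$. So $\varphi(d)>0$. Since $\Delta$ is faithful, $\varphi$ is faithful on $A$.

In particular $\pi_g$ is faithful, because $\varphi_{2,g}$ factors through it. The $q_n$ converge strongly on $\mathcal H$ to the projection onto $\mathbb C\varepsilon_1$, and $\mu_{\mathfrak a}\varepsilon_1=\varepsilon_{\mathfrak a}$. So $\pi_g$ is irreducible. Since $\mathrm{Tr}\,e^{-\beta H}=\zeta_K(\beta)$, A(1) follows.

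## 4. Arithmetic values and Artin $L$-functions

*Proof of A(4).* By Lemma 2.1 and the description by monomials, each matrix entry of an element of $A^{ar}$ is a function $g\mapsto g(y)$ with $y\in M$. The $(\varepsilon_1,\varepsilon_1)$ entry gives $\varphi_{\infty,g}(a)\in M$ and
$$\gamma(\varphi_{\infty,g}(a))=\varphi_{\infty,\gamma g}(a)=\varphi_{\infty,g}(\alpha_\gamma^{-1}a).$$
Every element of $M$ occurs, since $\varphi_{\infty,g}(e(x))=g(x)$.

Density was shown in §2. For injectivity, suppose $\sum c_ia_i=0$, with $c_i\in\mathbb C$ and with $a_i\in A^{ar}$ linearly independent over $K$. Apply the injectivity of (2.4) to each matrix entry. It gives $\sum\ell(c_i)a_i=0$ for every $K$-linear map $\ell:\mathbb C\to K$. Hence all $c_i$ vanish. ∎

*Proof of A(5).* Let $\rho$ factor through $G_L$. By (2.4), any matrix coefficient of $\rho$ can be written as $s\mapsto\sum c_i\,s(x_i)$, with $c_i\in\mathbb C$ and $x_i\in L$. View $g\Phi_{\mathfrak a}$ as an element of $\mathbb Q[G_L]$. By linearity, the corresponding entry of $U_\rho$ is $\sum c_ie(x_i)\in A$.

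Since $\|\rho(\Phi_{\mathfrak a})\|\le1$, absolute convergence gives
$$\varphi_{\beta,g}(U_\rho)=\frac{\rho(g)}{\zeta_K(\beta)}\,\lim_n\,\big(1-\lambda_n\rho(\Phi_n)\big)^{-1}\cdots\big(1-\lambda_1\rho(\Phi_1)\big)^{-1}.$$
The operator $\rho(\Phi_k)$ equals $\rho(F_k)$ on the inertia invariants and vanishes on their orthogonal complement. So $\det(1-\lambda_k\rho(\Phi_k))^{-1}$ is Artin's Euler factor at $\mathfrak p_k$. Taking determinants finishes the proof. ∎

## 5. The high temperature factor

Let $\beta\le1$, and let $\varphi$ be the KMS$_\beta$ state, with GNS vector $\Omega$. By standard KMS theory [BR, §5.3], $\Omega$ is separating for $R$, and the modular group extends $\sigma_{-\beta t}$. Moreover $R$ is a factor, because $\varphi$ is extremal. It has separable predual. By uniqueness $\varphi$ is $G$-invariant, so $G$ acts continuously on $R$. This action is faithful, since $A\subset R$.

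**Injectivity.** For admissible $(L,n)$, the elements $\mu_{\mathfrak a}E_n^L(s)\mu_{\mathfrak c}^*$, with $\mathfrak a,\mathfrak c\in I_n$ and $s\in G_L$, are matrix units. They generate a type I algebra
$$R_{L,n}\cong B(\ell^2(I_n))\otimes\mathbb C^{G_L}.$$
In $R$ we have $\sum_{\mathfrak b}p_{n,\mathfrak b}=1$ strongly. So by (2.5), $R_{L,n}$ contains $\mu_{\mathfrak a}f\mu_{\mathfrak c}^*$ whenever $\mathfrak a,\mathfrak c\in I_n$ and $f\in\mathcal D\cap\mathcal C_{L,n}$. The $R_{L,n}$ therefore form a directed family generating $R$, and $R$ is injective.

**Fixed points.** Let $M'/K$ be Galois. Since $\alpha_\gamma E_n^L(s)=E_n^L(\gamma s)$, the average of $E_n^L(s)$ over $\mathrm{Gal}(M/M')$ is a multiple of $E_n^{L\cap M'}(s|_{L\cap M'})$. This lies in $A(M')$. Averaging is normal and fixes $A(M')$, so $R^{\mathrm{Gal}(M/M')}$ is the weak closure of $A(M')$.

**Type.** In particular, $R^G$ is generated by the $\mu_{\mathfrak a}$. By Lemma 3.1, it is the infinite tensor product of type I$_\infty$ factors with eigenvalue lists $((1-\lambda_k)\lambda_k^a)_{a\ge0}$. This factor has type III$_1$ for $0<\beta\le1$, by [N, proof of Theorem 2.1]. As in that paper, we pass to $R$ using the fact that $G$ is profinite.

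Let $\widetilde R$ be the crossed product of $R$ by its modular group, and let $\mathcal Z$ be its centre. The action of $G$ extends to $\widetilde R$ and commutes with the dual action of $\mathbb R$. The algebra $\widetilde R^G$ is the corresponding crossed product of $R^G$, hence a factor. So $\mathcal Z^G=\mathbb C$.

For an open normal subgroup $U\subset G$, the finite group $G/U$ acts ergodically on the abelian algebra $\mathcal Z^U$. So $\mathcal Z^U$ is finite dimensional, and the connected group $\mathbb R$ acts trivially on it. The union of the $\mathcal Z^U$ is weakly dense in $\mathcal Z$, so the dual action fixes $\mathcal Z$. Hence $\mathcal Z$ lies in the centre of $R$, which is $\mathbb C$. Thus $\widetilde R$ is a factor, which means that $R$ has type III$_1$.

**Relative commutant.** The algebra $\mathcal D$ lies in the centralizer of $\varphi$, so it acts on the GNS space by both left and right multiplication. In particular,
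$$P_n(a\Omega)=\sum_{\mathfrak b\in I_n}p_{n,\mathfrak b}\,a\,p_{n,\mathfrak b}\,\Omega$$
defines an orthogonal projection. For $a\in\mathcal A$ and large $n$ we have $P_n(a\Omega)=\Delta(a)\Omega$.

Let $z\in(R^G)'\cap R$. Then $P_n(z\Omega)=z\Omega$, so
$$\|z\Omega-\Delta(a)\Omega\|\le\|z\Omega-a\Omega\|\qquad(a\in\mathcal A).$$
Hence $z\Omega\in\overline{\mathcal D\Omega}$. On this subspace left and right multiplication by $\mathcal D$ agree. Since $\Omega$ is separating, $z$ commutes with $\mathcal D$. So $z$ is central, and therefore scalar.

**Galois correspondence.** Izumi, Longo and Popa [ILP] prove the following. If a compact group $G$ acts faithfully on a factor $R$ with separable predual, and $(R^G)'\cap R=\mathbb C$, then $U\mapsto R^U$ is a bijection from the closed subgroups of $G$ onto the intermediate von Neumann algebras. Combining this with infinite Galois theory completes the proof of A(6).

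## 6. The abelian case

Let $M=K^{ab}$, and write $K_{\mathfrak f}$ for the narrow ray class field modulo $\mathfrak f$. We recall the description of the Bost–Connes system in [Y1]. The Deligne–Ribet monoid is $DR=\varprojlim DR_{\mathfrak f}$, where
$$DR_{\mathfrak f}=\coprod_{\mathfrak d\mid\mathfrak f}\mathrm{Gal}(K_{\mathfrak f/\mathfrak d}/K).$$
The group $G$ acts by translation. An ideal $\mathfrak a$ with $\gcd(\mathfrak a,\mathfrak f)=\mathfrak d$ maps to the Artin symbol of $\mathfrak a/\mathfrak d$ in the component $\mathfrak d$. The Bost–Connes algebra is $C(DR)\rtimes I$. Its arithmetic subalgebra is $\mathcal E\rtimes I$, where $\mathcal E$ consists of the locally constant $G$-equivariant functions $DR\to K^{ab}$.

Pull functions back along the map $G\times I\to DR$, $(g,\mathfrak a)\mapsto g\mathfrak a$, which has dense image. The semigroup action and its left inverse become the operations (2.1). We claim that $\mathcal E=\mathcal D^{ar}$.

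The algebra $\mathcal E$ is spanned by functions supported on one component $\mathfrak d$ of some $DR_{\mathfrak f}$, and given there by $s\mapsto s(x)$ with $x\in K_{\mathfrak f/\mathfrak d}$. Such a function pulls back to
$$\mu_{\mathfrak d}\;e(x)\prod_{\mathfrak p\mid\mathfrak f/\mathfrak d}(1-\mu_{\mathfrak p}\mu_{\mathfrak p}^*)\;\mu_{\mathfrak d}^*.\tag{6.1}$$
So $\mathcal E\subset\mathcal D^{ar}$.

Conversely, let $x\in K_{\mathfrak f}$ and $\mathfrak d\mid\mathfrak f$. Let $L_{\mathfrak d}$ be the largest subextension of $K_{\mathfrak f}$ unramified at the primes dividing $\mathfrak d$. It is contained in $K_{\mathfrak f/\mathfrak d}$. Let $x_{\mathfrak d}$ be the normalized trace of $x$ to $L_{\mathfrak d}$. If $\gcd(\mathfrak a,\mathfrak f)=\mathfrak d$, then
$$\Phi_{\mathfrak a}x=(\mathfrak a/\mathfrak d,\,L_{\mathfrak d}/K)\,(\mathfrak d,\,L_{\mathfrak d}/K)\,x_{\mathfrak d}.$$
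So $e(x)$ is an equivariant function on $DR_{\mathfrak f}$, and the claim follows.

We obtain a surjection $C(DR)\rtimes I\to A$ respecting the dynamics, the symmetries and the arithmetic subalgebras. It is injective on $C(DR)$, and it intertwines the canonical faithful conditional expectation with $\Delta$. It is therefore an isomorphism. This proves A(7) and completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

### Part (1)

By the Peter–Weyl theorem, $B$ is the closed span of its $G\times G$-isotypic parts. The coefficient space $C(G)_\rho$ of an irreducible unitary representation $\rho$ is irreducible under $G\times G$. So these parts have the form $C(G)_\rho\otimes V_\rho$, with $V_\rho\subset B(\mathcal H)$.

Suppose that $\dim\rho>1$ and $0\ne b\in V_\rho$. Put $c=b^*b$ and $h=|\rho_{11}|^2$. Then $h\otimes c\in B$. Also $1\otimes c\in B$, since $\sum_i|\rho_{i1}|^2=1$. So $h^k\otimes c^r\in B$ for $r\ge1$ and $0\le k\le r$.

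The function $h$ has finite image. It is not constant, since $h(1)=1$ and $\int h=1/\dim\rho$. Let $\chi_1,\chi_2$ be the indicator functions of two distinct level sets of $h$. They are polynomials in $h$, so for large $r$ the nonzero elements $b_i=\chi_i\otimes c^r$ lie in $B$. But $b_1Bb_2=0$, which is impossible in an algebra with a faithful factor representation. ∎

### Part (2)

Suppose such an isomorphism exists, and use it as an identification. By Hilbert's irreducibility theorem applied to $X^4+aX^2+b$, there is an extension $L/K$ whose Galois group is dihedral of order $8$. Let $z$ be its central involution. The fixed field $L_0$ of $z$ is biquadratic over $K$.

Decompose $B_L=B^{\mathrm{Gal}(\overline K/L)}$ as $C\oplus X$, where $\alpha_z$ is $+1$ on $C$ and $-1$ on $X$. Choose $0\ne x\in L$ with $z(x)=-x$, take $a$ as in the hypothesis, and average it over $\mathrm{Gal}(\overline K/L)$. The average $\bar a$ satisfies $\varphi(\bar a-\alpha_z\bar a)=2x$. Hence $X\ne0$.

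Let $\mathcal T=A(K)$. It is the infinite tensor product of the Toeplitz algebras generated by the isometries $\mu_k:=\mu_{\mathfrak p_k}$. By (6.1), $A(K^{ab})$ is the closed span of the elements $\mu_{\mathfrak a}e(x)\tau$ with $\tau\in\mathcal T$. In the abelian case $\alpha_\gamma e(x)=e(\gamma^{-1}x)$. Averaging shows that $C=A(L_0)$ is the closed span of these elements with $x\in L_0$, and that $C^G=\mathcal T$.

The group $\mathrm{Gal}(L_0/K)$ has exponent $2$. So for $\mathfrak p_k$ unramified in $L_0$,
$$e(x)\mu_k=\mu_k\,\alpha_{F_k}(e(x))\qquad(x\in L_0).\tag{7.1}$$
Also $\mu_k$ commutes with $\mu_j$ and $\mu_j^*$ for $j\ne k$. Thus every polynomial in the generators of $C$ commutes with $\mu_k^2$ for all large $k$.

**Step 1.** *If $\pi$ is an irreducible representation of $C$ whose image contains a nonzero compact operator, then $\pi(\mu_k)$ is unitary for all large $k$.*

The image contains all compact operators. Choose $c\in C$ such that $\pi(c)$ is the projection onto the line through a unit vector $\xi$. Choose a polynomial $c_0$ in the generators with $\|c-c_0\|<1/4$.

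For large $k$, the isometry $S=\pi(\mu_k^2)$ commutes with $\pi(c_0)$. So $\|[S^j,\pi(c)]\|<1/2$ for all $j$. Applying this commutator to $\xi$ gives $|\langle S^j\xi,\xi\rangle|>1/2$. Hence the Wold projection $P=\lim_jS^jS^{*j}$ of $\pi(\mu_k)$ is nonzero. It commutes with all the generators, so $P=1$.

**Step 2.** *There is a representation $\pi$ of $B_L$ such that $\pi(X)\ne0$ and $\pi(\mu_k)$ is unitary for all large $k$.*

The closed span $J$ of $X^*X=XX^*$ is a nonzero $G$-invariant ideal of $C$. By averaging, $J\cap\mathcal T\neq0$. So $J\cap C^*(\mu_1,\dots,\mu_n)\ne0$ for some $n$. The algebra $C^*(\mu_1,\dots,\mu_n)$ acts faithfully on $\ell^2(I_n)$ and contains the compact operators, so $q_n\in J$. Enlarge $n$ so that $(L_0,n)$ is admissible.

Represent $\mathcal T$ on $\ell^2(I_n)$ by sending $\mu_k$ to $1$ for $k>n$. The vector state of $\varepsilon_1$ is pure, takes the value $1$ on $q_n$, and is multiplicative on $q_n\mathcal Tq_n$. Extend it to a pure state of $C$, with GNS triple $(\pi_0,\mathcal H_0,\xi)$. Then $\pi_0(q_n\mathcal T)\xi=\mathbb C\xi$.

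The element $q_n\mu_{\mathfrak a}e(x)\tau$ vanishes unless $\mathfrak a$ is prime to $\mathfrak p_1\cdots\mathfrak p_n$. In that case, by (7.1), it equals $e(x')q_n\mu_{\mathfrak a}\tau$ for some $x'\in L_0$. So the range of $\pi_0(q_n)$ is spanned by the vectors $\pi_0(e(x'))\xi$. Thus $\pi_0(q_n)$ is nonzero of rank at most $4$.

Let $\pi$ be the representation of $B_L$ induced from $\pi_0$. It acts on $\mathcal H_0\oplus\mathcal H_1$, where $\mathcal H_1=X\otimes_C\mathcal H_0$, and $\pi(X)$ interchanges the two summands. The space $X$ is a $J$–$J$ imprimitivity bimodule, and $\pi_0(J)\ne0$. So the representation $\pi_1$ of $C$ on $\mathcal H_1$ is irreducible [Ri].

Since $q_n\in J$, some $y\in X$ has $\pi(y)\pi_0(q_n)\ne0$. Then $\pi_1(yq_ny^*)$ is nonzero of finite rank. Step 1 now applies to both $\pi_0$ and $\pi_1$.

**Step 3.** Let $B'=C'\oplus X'$ be the quotient of $B_L$ by the invariant ideal $\bigcap_\gamma\ker(\pi\circ\alpha_\gamma)$. Then $X'\ne0$, and $\mu_k$ is unitary in $B'$ for large $k$. By (7.1), the automorphism
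$$\theta_k=\mathrm{Ad}(\mu_k)\circ\alpha_{F_k}$$
fixes $C'$ pointwise. It also preserves $X'$.

By Chebotarev's theorem, choose large $k,l$ such that $F_k$ and $F_l$ generate $\mathrm{Gal}(L_0/K)$. Their commutator in $G_L$ is $z$. Since $\mu_k$ and $\mu_l$ commute and are $G$-invariant,
$$\theta_k\theta_l=-\theta_l\theta_k\quad\text{on }X'.$$
On the other hand, a product of two elements of $X'$ lies in $C'$, and so is fixed by both automorphisms. For $y\in X'$ this gives
$$\theta_k\theta_l(yy^*y)=\theta_k(y)\,y^*\,\theta_l(y)=\theta_l\theta_k(yy^*y).$$
Hence $yy^*y=0$, and so $y=0$. This contradicts $X'\neq0$. ∎
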